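\documentclass[11pt]{article}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[T1]{fontenc}
\usepackage{booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bias}{\mathtt{B}}
\newcommand{\mix}{\textsc{mix}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Polynomial segregation in the two-dimensional Schelling model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
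In Schelling's model of segregation, agents of two types relocate when too few of
their neighbours share their type. The basic instance of the model takes place on a
two-dimensional grid, without noise, and with agents who ask only not to be in the
local minority. Rigorous results on the size of the resulting regions have been
confined to one dimension or to other values of the intolerance. In the basic
instance it was not known whether this size is polynomial or exponential in the
neighbourhood radius $w$.

We show that it is polynomial. For swapping agents as well as for switching agents,
the expected radius of the largest monochromatic square that contains a given node in
the final state lies between $w^{3-o(1)}$ and $w^{9+o(1)}$. This differs both from
the exponentially large regions that form when the agents are slightly more tolerant,
and from the one-dimensional model, whose regions have length of order $w$.
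\end{abstract}

\section{Introduction}

Schelling \cite{S69,S71} proposed his model in order to show that a city can become
segregated even if none of its inhabitants wants this. Agents of two types occupy the
sites of a grid. An agent is happy if the agents of its own type make up a proportion
at least $\tau$ of those within distance $w$, and unhappy agents move. The central
example has \emph{intolerance} $\tau=0.5$, and the central question is how large the
homogeneous regions are when the movement stops.

For the unperturbed (noiseless) model on a ring, much is now known. Brandt,
Immorlica, Kamath and Kleinberg \cite{BIKK} proved that when $\tau=0.5$ the final
regions have length polynomial in $w$, and Holden and Sheffield \cite{HS} obtained a
scaling limit in which the length is of order $w$. Barmpalias, Elwes and Lewis-Pye
\cite{BEL14} discovered that the length is exponential in $w$ when $\tau$ is slightly
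below $0.5$. In \cite{BEL15} they went on to study populations in which one type is a
minority. They also set out there the general aim of classifying outcomes as
negligible, polynomial, exponential or complete segregation.

The analysis of the two-dimensional grid was the most ambitious of the problems posed
in \cite{BIKK}. The first results, in \cite{BEL16}, concern extreme intolerances and
types with unequal intolerances. Immorlica, Kleinberg, Lucier and Zadimoghaddam
\cite{IKLZ} showed that for $\tau$ slightly below $0.5$ the expected radius of the
monochromatic region of a node is exponential in $w^2$. Omidvar and Franceschetti
\cite{OF18,OF18b} extended this to wider ranges of $\tau\neq0.5$. All of these works
concern \emph{switching} agents, who change type instead of exchanging places. For
intolerances below $0.5$ they rely on the fact that almost every node is initially
happy, so that the process is driven by rare and isolated seeds.

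At $\tau=0.5$ about half of the nodes are initially unhappy and these methods do not
apply. The case is recorded as open in \cite{OF18}. The closest work is \cite{HS},
which describes the early phase of the process in every dimension. For the plane it
also shows that the smallest set which is stable regardless of its surroundings has
diameter between $w^2$ and $w^3$, up to constants. Its authors raise the possibility
that this diameter is related to the size of the final regions. Simulations \cite{BM}
indicate that the regions grow until the curvature of their boundaries falls below a
threshold. To our knowledge, however, there has been no subexponential upper bound on
the size of the final regions, and no proof that they are any larger than the
neighbourhoods themselves.

Here we prove that two-dimensional segregation at $\tau=0.5$ is polynomial, and that
in expectation it reaches the scale $w^3$ up to a logarithmic factor
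(Table~\ref{ta:summary}). The result covers the \emph{swapping} agents of
\cite{BIKK,BEL14,BEL15} as well as switching agents.

\begin{table}[ht]
\centering
\caption{The size of the final regions when the two types are equally likely.}
\label{ta:summary}
\medskip
\begin{tabular}{lll}
\toprule
 & $\tau$ slightly below $0.5$ & $\tau=0.5$\\
\midrule
Ring (length) & exponential in $w$ \cite{BEL14} & order $w$ \cite{BIKK,HS}\\
Grid (radius) & exponential in $w^2$ \cite{IKLZ,OF18} &
between $w^{3-o(1)}$ and $w^{9+o(1)}$ (Theorem~\ref{th:main})\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Definition of the model}

The \emph{nodes} are the points of the torus $(\Z/n\Z)^2$. A \emph{state} gives each
node one of the types $\alpha,\beta$. In the initial state the types are independent,
and each has probability $0.5$. We often regard a state as an $n$-periodic colouring
of $\Z^2$, and we call the points of $\Z^2$ nodes too. The \emph{square} $Q_R(u)$ and
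the \emph{disc} $D_R(u)$ of radius $R$ consist of the nodes within distance $R$ of $u$
in the $\ell_\infty$ norm and the Euclidean norm respectively. We omit $u$ when it is
the origin. All other distances are Euclidean.

The \emph{neighbourhood} of $u$ is $\NN(u)=Q_w(u)$. It has $N=(2w+1)^2$ nodes,
including $u$. A node is \emph{happy} if at least half of the nodes in its
neighbourhood have its type. We consider two dynamics.
\begin{itemize}
\item \emph{Swapping agents.} At each stage a pair of unhappy nodes of different types
is chosen uniformly at random, and the two exchange types.
\item \emph{Switching agents.} At each stage an unhappy node is chosen uniformly at
random, and it changes type.
\end{itemize}
Both processes stop (see Section~\ref{se:mix}), and the state in which they do so is
the \emph{final state}. A set is \emph{monochromatic} if all its nodes have the same
type. Following \cite{IKLZ,OF18}, we measure the segregation at $u$ by the largest
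integer $r(u)<n/2$ such that $u$ belongs to a monochromatic square of radius $r(u)$ in
the final state.

\subsection{Our results}

As in \cite{BEL15}, `$0\ll w\ll n$' means `for all sufficiently large $w$, and all $n$
sufficiently large compared to $w$'. An event has \emph{high probability} if, for each
$\epsilon>0$, its probability exceeds $1-\epsilon$ for $0\ll w\ll n$. The letters
$c,C$ denote positive absolute constants, which may differ between statements.

\begin{thm}[Main result]\label{th:main}
Let $0\ll w\ll n$. For swapping agents and for switching agents, every node $u$
satisfies
\[
\frac{c\,w^3}{\log^2 w}\ \le\ \EE[r(u)]\ \le\ C\,w^9\log^5 w .
\]
Moreover,
\begin{itemize}
\item[\textup{(a)}] $\PP[\,r(u)\ge w^3\,]\ge c/\log^2 w$;
\item[\textup{(b)}] $\PP[\,r(u)\ge \lambda\, w^9\log^5 w\,]\le 9\exp(-c\lambda^2)$ for
each $\lambda\ge1$.
\end{itemize}
In \textup{(b)}, for swapping agents, the required size of $n$ may depend on $\lambda$
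as well as on $w$.
\end{thm}

The proof also shows that large regions of both types occur near almost every node.

\begin{coro}[Local coexistence]\label{co:coexist}
For either dynamics, with high probability a given block of $w^{10}\times w^{10}$
nodes contains, in the final state, monochromatic squares of radius $w^3$ of both
types.
\end{coro}

We expect $w^3$ to be the true scale for a typical node, but we do not prove this. The
exponents in Theorem~\ref{th:main} do not match, and clause (a) accounts only for a
proportion $c/\log^2w$ of the nodes.

Both bounds come from one fact. A monochromatic square of radius $3w^3$ has an
indestructible core, and such squares appear with density at least $c/\log^2w$ within
polynomial time. The lower bound is then immediate. The upper bound holds because
these squares, which occur in both types, obstruct any much larger region.

We do not follow the process while the squares form. We instead choose a time at which
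it is nearly at rest, and use only three properties of the state at that time: it is
symmetric, it is positively associated, and it has few unhappy nodes. In such a state
an $\alpha$-disc can only be stopped from extending by a long and nearly straight wall
of $\beta$-nodes. If walls are unlikely, then doubling the radius of a disc costs
little probability. If walls are likely, then so is a pair of crossing
$\alpha$-walls, and the corner between them contains a large $\alpha$-disc. Either way
large discs are not rare.

Sections~\ref{se:metrics}--\ref{se:final} give this argument in full, except for the
proofs of three facts (Lemma~\ref{le:seed}, Proposition~\ref{pr:corner} and
Lemma~\ref{le:swap}). Those proofs form the appendix, Section~\ref{se:appendix}.

\section{Metrics, firewalls and quiet states}\label{se:metrics}

\subsection{Deficits and mixing}\label{se:mix}

For a set $X\subseteq\Z^2$ and a node $u\in X$, the \emph{deficit} of $u$ in $X$ is
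\[
d_X(u)=\max\Big\{0,\ \tfrac{N+1}{2}-|X\cap\NN(u)|\Big\}.
\]
In a given state, $d(u)$ denotes the deficit of $u$ in the set of all nodes of its
type. Thus $u$ is unhappy exactly when $d(u)\ge1$. A set $X$ is \emph{stable} if all
its deficits are zero. It is \emph{$\eta$-stable in} a region $S$ of the plane if
$\sum_{u\in X\cap S}d_X(u)\le\eta w^2$.

The \emph{mixing index} $\mix$ of a state \cite{BEL15} is the number of unordered
pairs of neighbours on the torus that have different types. If an unhappy node $u$ has
$j$ nodes of its type in its neighbourhood, then switching $u$ lowers $\mix$ by
$(N-j)-(j-1)=2d(u)$. Similarly a swap of $u$ and $v$ lowers $\mix$ by at least
$2d(u)+2d(v)-2>0$. Hence both processes stop.

\subsection{Firewalls}

Adapting a term from \cite{BIKK}, we call a monochromatic square of radius $3w^3$ a
\emph{firewall}. The existence of stable sets at this scale is known \cite{IKLZ,HS},
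and we include a short proof.

\begin{lem}[Persistence of firewalls]\label{le:firewall}
Let $w\ge2$. For either dynamics, if $Q_{3w^3}(u)$ is monochromatic at some stage,
then no node of $Q_{w^3}(u)$ changes type after that stage.
\end{lem}

\begin{proof}
Let $V$ contain one vector from each pair $\pm v$ of nonzero vectors in $\NN(0)$. Let
$X$ be the set of nodes of the form $u+y+\sum_{v\in V}t_v v$ with
$y\in[-w^3,w^3]^2$ and $t_v\in[-1,1]$. Since
$\sum_{v\in V}|v_i|=(2w+1)w(w+1)/2\le2w^3$ for $i=1,2$, we have
$Q_{w^3}(u)\subseteq X\subseteq Q_{3w^3}(u)$. If $x\in X$ and $v\in V$, then
$x+v\in X$ when $t_v\le0$, and $x-v\in X$ otherwise. So $X$ is stable. While $X$ is
monochromatic all its nodes are happy, so none of them can be the first to change
type.
\end{proof}

\subsection{Quiet states}

We run the switching process in continuous time. Each node has an independent Poisson
clock of rate $1$, and when it rings the node takes the majority type of its
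neighbourhood. This does not alter the distribution of the final state.

An event is \emph{increasing} if it is preserved when $\beta$-nodes are turned into
$\alpha$-nodes, and \emph{decreasing} if its complement is increasing. A random state
is \emph{positively associated} if $\PP[E\cap F]\ge\PP[E]\,\PP[F]$ for all increasing
events $E,F$. The reverse inequality then holds when $E$ is increasing and $F$ is
decreasing.

\begin{defi}[Quiet states]\label{de:quiet}
A random state is quiet if
\begin{itemize}
\item[\textup{(i)}] its distribution is invariant under translations, under quarter
turns about nodes, and under the exchange of $\alpha$ and $\beta$;
\item[\textup{(ii)}] it is positively associated;
\item[\textup{(iii)}] $\EE[d(u)]\le (w\log w)^{-4}$ for each node $u$.
\end{itemize}
\end{defi}

\begin{lem}[Arrival at a quiet state]\label{le:quiet}
Let $T=w^6\log^4w$. There is a deterministic time $t_*\le T$ at which the state of the
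switching process is quiet.
\end{lem}

\begin{proof}
Clause (i) holds at all times. For (ii) we use two theorems of Harris. Product
measures are positively associated \cite{H60}. A monotone continuous-time Markov chain
on a finite partially ordered set, all of whose jumps are between comparable states,
preserves positive association \cite{H77}. Our chain changes one node at a time, and
it is monotone because the majority rule is. So (ii) also holds at all times.

The initial expectation of $\mix$ is $n^2(N-1)/4$, and at time $t$ this expectation
decreases at rate $2n^2\EE[d_t(u)]$, where $d_t$ is the deficit at time $t$. Hence
$\int_0^\infty\EE[d_t(u)]\,dt\le(N-1)/8\le w^2$, and some $t_*\le T$ has
$\EE[d_{t_*}(u)]\le w^2/T$.
\end{proof}

\section{Growing a firewall in a quiet state}\label{se:growth}

Throughout this section we fix a quiet random state and assume that $w$ is large. No
constant, and no lower bound on $w$, depends on $n$ or on the choice of the quiet
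state. Let
\[
q(R)=\PP[\text{every node of $D_R$ has type $\alpha$}].
\]

\begin{thm}[Firewalls in quiet states]\label{th:discs}
We have $q(5w^3)\ge c/\log^2w$.
\end{thm}

The growth of a disc from scale to scale resembles the growth of a critical droplet in
bootstrap percolation \cite{AL}. The use of symmetry and positive association to make
two crossings meet is familiar from planar percolation \cite{H60}. Correlation
inequalities were applied to the Schelling model, for $\tau\ne0.5$, in \cite{OF18}.

\subsection{Small discs}

For $R\ge6$, the disc $D_{2R}$ is covered by $25$ squares of radius
$\lfloor R/2\rfloor$, and hence by $25$ discs of radius $R$. By positive association,
\begin{equation}\label{eq:crude}
q(2R)\ge q(R)^{25}.
\end{equation}
We can afford to use this inequality only a bounded number of times. The starting
point for the growth is the following fact, proved in Section~\ref{se:seed}.

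\begin{lem}[Discs at the scale of a neighbourhood]\label{le:seed}
For each $M>0$ there is $c_M>0$ such that $q(Mw)\ge c_M$ for all large $w$.
\end{lem}

\subsection{Walls}

\begin{defi}[Walls]\label{de:wall}
Let $S$ be a closed square in the plane, not necessarily parallel to the axes, with
centre $o$ and side $2\ell$. Let $\ee$ be a unit vector parallel to a side of $S$. A
set $X\subseteq\Z^2$ is an $\eta$-wall in $S$ with normal $\ee$ if
\begin{itemize}
\item[\textup{(i)}] $X$ is $\eta$-stable in $S$;
\item[\textup{(ii)}] $\ip{x-o}{\ee}\ge-\eta\ell$ for all $x\in X\cap S$;
\item[\textup{(iii)}] $X$ contains a node within distance $\eta\ell$ of $o$.
\end{itemize}
\end{defi}

The definition asks for just one node near $o$. However, the boundary of a nearly
stable set needs length of order $w^3$ to make a convex turn through a fixed angle. So
if $\ell$ is much smaller than $w^3$, a wall has to continue through the middle of $S$
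as a thick and nearly straight band. For the same reason, a nearly stable set which
avoids two crossing bands cannot reach into the corner between them. The precise
statement is deterministic, and is proved in
Sections~\ref{se:turning}--\ref{se:corner}.

\begin{prop}[Crossing walls]\label{pr:corner}
There is an absolute constant $\eta\in(0,1/200)$ such that the following holds for all
large $w$. Let $S$ be a square of side $2\ell$, where $w/\eta\le\ell\le\eta w^3$, and
let $\ee_1,\ee_2$ be orthogonal unit vectors parallel to its sides. Then there is a
node $o'$, depending only on $S,\ee_1,\ee_2$, with this property. If $X_1,X_2$ are
$\eta$-walls in $S$ with normals $\ee_1,\ee_2$, and $X$ is $\eta$-stable in $S$ and
disjoint from $X_1\cup X_2$, then $X\cap D_{\ell/300}(o')=\emptyset$.
\end{prop}

\subsection{Doubling the radius}

Fix $\eta$ as in Proposition~\ref{pr:corner}. Let $M=10/\eta^2$, and fix an integer
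$a$ with $2^{-a}\le\eta/3000$. Let $G$ be the event that the sum of $d(u)$ over
$u\in D_{11w^3}$ is at most $\eta w^2$. By Markov's inequality and
Definition~\ref{de:quiet}(iii),
\begin{equation}\label{eq:kappa}
\kappa:=1-\PP[G]=O(\log^{-4}w).
\end{equation}

\begin{lem}[Growth of discs]\label{le:growth}
There is an absolute constant $C_1\ge1$ such that, for $Mw\le R\le5w^3$,
\[
q(2R)\ \ge\ q(R)\Big(1-C_1\sqrt{q(2^{-a}R)+\kappa}\Big)-\kappa .
\]
\end{lem}

\begin{proof}
Let $\ell=\eta R/10$, so that $w/\eta\le\ell\le\eta w^3$. Let $\mathcal O$ be a
maximal set of nodes in $D_{2R}\setminus D_R$ with mutual distances greater than
$\eta\ell/4$. Its size is at most an absolute constant $C_1$. For $o\in\mathcal O$,
let $\ee_o=o/|o|$, and let $S_o$ be the square with centre $o$ and side $2\ell$ which
has a side parallel to $\ee_o$. All nodes of $S_o$ lie in $D_{11w^3}$, so on $G$ the
set of all $\beta$-nodes is $\eta$-stable in $S_o$. Let $W_o$ be the event that
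\emph{some} set of $\beta$-nodes is an $\eta$-wall in $S_o$ with normal $\ee_o$. This
event is decreasing.

Suppose that $G$ occurs, and that $D_R$ consists of $\alpha$-nodes but $D_{2R}$ does
not. Let $z$ be a $\beta$-node closest to the origin, and choose $o\in\mathcal O$
within distance $\eta\ell/4$ of $z$. If $x\in S_o$ is a $\beta$-node and
$h=\ip{x-o}{\ee_o}$, then $|o|+h\ge R/2$ and
\[
|o|-\frac{\eta\ell}4\le|z|\le|x|\le\sqrt{(|o|+h)^2+\ell^2}
\le|o|+h+\frac{\ell^2}{R}=|o|+h+\frac{\eta\ell}{10}.
\]
So $h\ge-\eta\ell$, and the set of all $\beta$-nodes witnesses $W_o$. An increasing
event and a decreasing event are negatively correlated, so
\begin{equation}\label{eq:blocked}
q(R)-q(2R)\le\kappa+q(R)\sum_{o\in\mathcal O}\PP[W_o].
\end{equation}

Now let $E_1$ be the image of $W_o$ under the exchange of types, and let $E_2$ be the
image of $E_1$ under a quarter turn about $o$. Both events are increasing and have
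probability $\PP[W_o]$. On $E_1\cap E_2$ there are two $\eta$-walls of $\alpha$-nodes
in $S_o$ with orthogonal normals. If $G$ also occurs, then we can apply
Proposition~\ref{pr:corner} with $X$ the set of all $\beta$-nodes. It shows that a
certain disc of radius $\ell/300\ge2^{-a}R$, whose position is not random, consists of
$\alpha$-nodes. Therefore
\[
\PP[W_o]^2\le\PP[E_1\cap E_2]\le q(2^{-a}R)+\kappa .
\]
Substituting this into \eqref{eq:blocked} gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:discs}]
For $k\ge-a$ let $q_k=q(2^kMw)$, which is non-increasing in $k$. Let $K$ be least such
that $2^KMw\ge5w^3$. Then $K=\Theta(\log w)$, and it suffices to show that
$q_K\ge c/K^2$. By Lemma~\ref{le:growth},
\begin{equation}\label{eq:rec}
q_{k+1}\ge q_k\big(1-C_1\sqrt{q_{k-a}+\kappa}\big)-\kappa\qquad(0\le k<K).
\end{equation}
We first note that, with $c_1=(8C_1^2)^{-25^{a+1}}$,
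\begin{equation}\label{eq:ratio}
q_{k+1}\ge c_1q_k-\kappa\qquad(0\le k<K).
\end{equation}
If $C_1\sqrt{q_{k-a}+\kappa}\le1/2$, this follows from \eqref{eq:rec}. Otherwise
$q_{k-a}\ge1/(8C_1^2)$, because $\kappa$ is small, and then $q_{k+1}\ge c_1$ by
\eqref{eq:crude}.

Let $x=1/(8C_1^2K^2)$. By \eqref{eq:kappa} we have $K\kappa=o(x)$. If $q_K\ge x$ we
are done. Otherwise let $j$ be least such that $q_j<x$. By Lemma~\ref{le:seed},
$1\le j\le K$. Let $i=\min\{j+a,K\}$. Since $q_{j-1}\ge x$, inequality
\eqref{eq:ratio} gives $q_i\ge c_1^{a+1}x-(a+1)\kappa$. For $i\le k<K$ we have
$q_{k-a}+\kappa\le2x$, so \eqref{eq:rec} gives $q_{k+1}\ge q_k(1-1/(2K))-\kappa$.
Hence
\[
q_K\ge q_i/2-K\kappa\ge c_1^{a+1}x/3. \qedhere
\]
\end{proof}

\section{From firewalls to polynomial segregation}\label{se:final}

Since $Q_{3w^3}\subseteq D_{5w^3}$, Lemma~\ref{le:quiet} and Theorem~\ref{th:discs}
show that for switching agents
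\begin{equation}\label{eq:fw}
\PP[\,Q_{3w^3}(u)\text{ is an $\alpha$-firewall at time }t_*\,]\ge c/\log^2w .
\end{equation}

\subsection{Independence at long distances}

As $t_*$ is polynomially bounded, the events in \eqref{eq:fw} are essentially
independent at polynomial distances. Write $L_w=w^9\log^5w$.

\begin{lem}[Abundance of firewalls]\label{le:abundance}
Let $w$ be large and $L_w\le m\le n$. For switching agents, the probability that a
given $m\times m$ block contains no $\alpha$-firewall at time $t_*$ is at most
$\exp(-c\,m^2/L_w^2)$. The same holds for $\beta$-firewalls.
\end{lem}

\begin{proof}
Let $k=\lceil e^2NT\rceil$. A \emph{chain} from $u_0$ consists of nodes
$u_0,\dots,u_k$ with $u_{i+1}\in\NN(u_i)$, together with times
$T\ge t_0>\dots>t_{k-1}$ such that the clock of $u_i$ rings at time $t_i$. The
expected number of chains from a given node is $(NT)^k/k!\le e^{-k}$.

Let $F_u$ be the event that no chain starts in $Q_{3w^3}(u)$ and that this square is
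an $\alpha$-firewall at time $t_*$. By \eqref{eq:fw}, $\PP[F_u]\ge c/\log^2w$ with a
smaller $c$. Tracing the updates backwards in time shows that $F_u$ is determined by
the initial types and the clocks in $Q_{3w^3+kw}(u)$. This square has side
$L=O(w^9\log^4w)$. The block contains $\lfloor m/L\rfloor^2$ disjoint squares of this
size, and the corresponding events $F_u$ are independent. The probability that none of
them occurs is at most $\exp(-c\lfloor m/L\rfloor^2/\log^2w)$, which gives the lemma.
\end{proof}

\subsection{Swapping agents}

Swapping need not preserve positive association. However, by symmetry the two types
have nearly equal numbers of unhappy nodes, so locally the swapping process resembles
the switching process. This idea is due to Brandt, Immorlica, Kamath and Kleinberg
\cite{BIKK}, who used it on the ring. Let us run the swapping process in continuous
time, with each pair of unhappy nodes of different types swapping at rate $n^{-2}$.
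Again the final state is unaffected. We prove the following in Section~\ref{se:swap}.

\begin{lem}[Swapping versus switching]\label{le:swap}
Fix $w$ and $k$. For each $n$ there is a deterministic time $s_*$, not depending on
$k$, with the following property. Uniformly over events that depend on at most $k$
nodes, the probability for the swapping process at time $s_*$ and the probability for
the switching process at time $t_*$ differ by $o(1)$ as $n\to\infty$.
\end{lem}

\subsection{Proof of the main result}

Fix a large $w$. By Lemma~\ref{le:swap}, both \eqref{eq:fw} and
Lemma~\ref{le:abundance} (for each fixed $m$) hold for swapping agents at time $s_*$,
up to errors that vanish as $n\to\infty$. Together with Lemma~\ref{le:firewall},
inequality \eqref{eq:fw} gives clause (a) of Theorem~\ref{th:main}, and hence the
lower bound on $\EE[r(u)]$. In the same way, Lemma~\ref{le:abundance} with $m=w^{10}$
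gives Corollary~\ref{co:coexist}.

If $r(u)\ge m$, then one of the four $m\times m$ blocks with a corner at $u$ is
monochromatic in the final state. By Lemma~\ref{le:firewall}, that block never
contained a firewall of the other type. So for $m\ge L_w$,
\begin{equation}\label{eq:tail}
\PP[r(u)\ge m]\le8\exp(-c\,m^2/L_w^2)+o(1)\qquad\text{as }n\to\infty,
\end{equation}
and the error term is absent for switching agents. This proves (b).

Finally, let $b=6w^3+1$. The same argument, applied to the firewalls of the initial
state, gives
\[
\PP[r(u)\ge m]\le8\big(1-2^{-b^2}\big)^{\lfloor m/b\rfloor^2}
\]
for both dynamics. This bound is summable in $m$ and does not depend on $n$. We may
therefore sum \eqref{eq:tail} over $m$, by the reverse Fatou lemma, and obtain
$\limsup_{n}\EE[r(u)]\le CL_w$. This completes the proof of Theorem~\ref{th:main}.

\section{Appendix}\label{se:appendix}

We now prove Lemma~\ref{le:seed}, Proposition~\ref{pr:corner} and Lemma~\ref{le:swap},
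in that order.

\subsection{Discs at the scale of a neighbourhood}\label{se:seed}

The \emph{bias} $\bias(U)$ of a finite set $U$ is its number of $\alpha$-nodes minus
its number of $\beta$-nodes. In a quiet state $\bias(U)$ has a symmetric distribution,
and each event $\{\bias(U)\ge m\}$ is increasing. A $\beta$-node $y$ with
$\bias(\NN(y))\ge0$ is unhappy, since $N$ is odd. Nearby neighbourhoods differ only in
thin strips, and we show that with constant probability their common part outweighs
these strips.

\begin{proof}[Proof of Lemma \ref{le:seed}]
Let $h=\lfloor w/10\rfloor$ and $U=Q_{w-h}$. Call a (possibly empty) axis-parallel
rectangle of nodes \emph{thin} if one side has at most $2h$ nodes and the other is no
longer than the side of $U$. For each $y\in Q_h$, the set $\NN(y)$ is the disjoint
union of $U$ and eight thin rectangles.

Let $m\ge0$ be the least integer such that $\PP[\bias(P)>m]\le1/100$ for every thin
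$P$. A single node is thin, so $m\ge1$. By minimality, some thin $P_0$ has
$\PP[\bias(P_0)\ge m]>1/100$. The side of $U$ exceeds $16h$, so $U$ contains eight
disjoint translates of $P_0$. The rest of $U$ has non-negative bias with probability
at least $1/2$. By positive association, the increasing event $E=\{\bias(U)\ge8m\}$
has probability at least $c_0=100^{-8}/2$.

For thin $P$ the event $\{\bias(P)<-m\}$ is decreasing, so its probability given $E$
is at most $1/100$. Hence $\PP[\bias(\NN(y))<0\mid E]\le8/100$ for each $y\in Q_h$.
A given node is unhappy with probability at most $w^{-4}$, so for large $w$
\[
\PP[\,y\text{ has type }\beta\mid E\,]\le 8/100+w^{-4}/c_0\le1/10 .
\]
By Markov's inequality, given $E$ there is probability at least $3/5$ that at most a
quarter of the nodes of $Q_h$ have type $\beta$. In that case
$\bias(Q_h)\ge(2h+1)^2/2\ge w^2/100$. The set $\NN(0)\setminus Q_h$ has non-negative
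bias with probability at least $1/2$. Using positive association again,
\[
\PP[\,\bias(\NN(0))\ge w^2/100\,]\ge c_0/4 .
\]
If $y\in D_{w/1000}$, then the symmetric difference of $\NN(y)$ and $\NN(0)$ has at
most $2(2w+1)\|y\|_1<w^2/100$ nodes. So on the last event every $\beta$-node in
$D_{w/1000}$ is unhappy. The probability that this disc contains an unhappy node is at
most $w^{-2}$. Thus $q(w/1000)\ge c_0/5$, and the lemma follows from \eqref{eq:crude}.
\end{proof}

\subsection{Extreme points of nearly stable sets}\label{se:turning}

The rest of the geometry is deterministic. The next lemma is the source of the
exponent $3$. It counts the edges of a convex lattice polygon by their primitive
directions, in the manner of Jarn\'ik \cite{J}.

\begin{lem}[The cost of turning]\label{le:turning}
Fix $\gamma\in(0,1)$ and let $w$ be large. Let $Y\subseteq\Z^2$ be a nonempty set of
diameter less than $\gamma w^3/100$, and let $I$ be an arc of the unit circle of
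length at least $\gamma$. Let $F$ be the set of nodes which minimise
$\ip{\cdot}{\ee}$ on $Y$ for some $\ee\in I$. Then
$\sum_{u\in F}d_Y(u)>\gamma w^2/10$.
\end{lem}

\begin{proof}
We may assume that $I$ has length exactly $\gamma$. For $v\ne0$, let $\ee_v$ be the
anticlockwise quarter turn of $v/|v|$. Let $V$ be the set of primitive vectors
$v\in\Z^2$ (those with coprime coordinates) such that $w/2\le|v|\le w$ and
$\ee_v\in I$. These conditions describe an annular sector of area $3\gamma w^2/8$. By
the standard count of primitive vectors,
\[
|V|=\frac{6}{\pi^2}\cdot\frac{3\gamma w^2}{8}+O(w\log w)\ge\frac{\gamma w^2}{5}.
\]
Note that $V\subseteq\NN(0)$ and that no two vectors of $V$ are parallel.

Suppose that $\ip{\cdot}{\ee_v}$ has more than one minimiser on $Y$. Then the convex
hull of $Y$ has an edge parallel to $v$. As $v$ is primitive, this edge has length at
least $|v|\ge w/2$. The perimeter of the hull is less than $\pi\gamma w^3/100$, so
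this happens for fewer than $\gamma w^2/10$ vectors $v\in V$.

Hence more than $\gamma w^2/10$ vectors $v\in V$ have a unique minimiser. Suppose that
$u$ is the unique minimiser for $k\ge1$ of them. For each nonzero $v'\in\NN(0)$, at
most one of $u\pm v'$ lies in $Y$, by uniqueness. For each of the $k$ vectors $v$,
neither of $u\pm v$ lies in $Y$. So $|Y\cap\NN(u)|\le(N+1)/2-k$, that is,
$d_Y(u)\ge k$. Summing over $u$ proves the lemma.
\end{proof}

In particular every finite nonempty stable set has diameter at least $w^3/200$. So for
square neighbourhoods in the plane, the upper bound of \cite{HS} on the diameter of
the smallest stable set has the right order.

\subsection{Propagation of flatness}

The next lemma is a form of the strong maximum principle. A nearly stable set which
lies on one side of a line and touches it must fill a strip along that line. The
width of the strip is
\[
H(\ee)=\max_{v\in\NN(0)}\ip{v}{\ee}\in[w,\sqrt2w].
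\]

\begin{lem}[Flatness]\label{le:flat}
For each $\delta>0$ there is $\gamma=\gamma(\delta)>0$ such that the following holds
for all large $w$. Let $\ee$ be a unit vector and let $z\in Y\subseteq\Z^2$. Suppose
that every $u\in Y\cap D_{20w}(z)$ satisfies
\[
\ip{u-z}{\ee}\ge-\gamma w\qquad\text{and}\qquad d_Y(u)\le\gamma w^2 .
\]
Then $Y$ contains all but at most $\delta w^2$ of the nodes $u\in D_{10w}(z)$ with
$0\le\ip{u-z}{\ee}\le H(\ee)$.
\end{lem}

\begin{proof}
If not, then for some $\delta$ there are counterexamples $(Y_k,\ee_k)$ with $z=0$,
$w_k\to\infty$ and $\gamma_k\to0$. Let $\mu_k$ be the measure with mass $w_k^{-2}$ at
each point of $Y_k/w_k$. Passing to a subsequence, we may assume that $\ee_k\to\ee$
and that $\mu_k$ converges vaguely to a measure $\mu$. This measure has a density
$\phi$ with $0\le\phi\le1$. By the first hypothesis, $\phi=0$ almost everywhere on
$\{|x|<20,\ \ip{x}{\ee}<0\}$.

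Let $Z$ be the set of subsequential limits of sequences $(u_k/w_k)$ with $u_k\in Y_k$.
It contains the origin and the support of $\mu$. Let $\Lambda=[-1,1]^2$. By the second
hypothesis, $\mu(p+\Lambda)\ge2$ for every $p\in Z$ with $|p|\le15$.

Suppose that such a point $p$ lies on the line $\ee^\perp$. The part of $p+\Lambda$ on
which $\ip{x}{\ee}\ge0$ has area exactly $2$, so $\phi=1$ almost everywhere on this
part. Consequently all points of $\ee^\perp$ within distance $1$ of $p$ lie in the
support of $\mu$, and so in $Z$. Starting from $p=0$ and repeating this step, we find
that $Z$ contains every $p\in\ee^\perp$ with $|p|\le15$.

Let $v$ be a vertex of $\Lambda$ which maximises $\ip{v}{\ee}$, and let
$A=\{|x|<10,\ 0<\ip{x}{\ee}<\ip{v}{\ee}\}$. Each $x\in A$ can be written as $p+tv$
with $0<t<1$, $p\in\ee^\perp$ and $|p|\le12$. So $x$ is interior to $p+\Lambda$, and
$\phi=1$ almost everywhere near $x$. Thus $\mu(A)$ equals the area of $A$. The number
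of nodes that the conclusion of the lemma counts as missing from $Y_k$ is therefore
$o(w_k^2)$, a contradiction.
\end{proof}

\subsection{The thickness of walls}

In this subsection and the next we use orthonormal coordinates $(x_1,x_2)$ in which
the given square is $S=[-\ell,\ell]^2$. The lattice need not be aligned with these
coordinates. Any two neighbours are at distance less than $2w$.

\begin{lem}[Walls are thick and nearly straight]\label{le:thick}
For each $\delta>0$ there is $\eta>0$ such that the following holds for all large $w$.
Suppose that $w/\eta\le\ell\le\eta w^3$ and that $X$ is an $\eta$-wall in $S$ with
normal $\ee=(0,1)$. Then there is a function
$f:[-\ell/3,\ell/3]\to[-\delta\ell,\delta\ell]$ such that
\begin{itemize}
\item[\textup{(i)}] $|f(t)-f(t')|\le\delta w$ whenever $|t-t'|\le30w$;
\item[\textup{(ii)}] every node $u$ with $|u_1|\le\ell/4$ and $u_2<f(u_1)$ has at most
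$\delta w^2$ neighbours $v\notin X$ with $v_2\ge f(v_1)$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $\epsilon>0$ with $400\epsilon\le\min\{1,\delta,\gamma(\delta/2)\}$, where
$\gamma(\cdot)$ is from Lemma~\ref{le:flat}, and let $\eta=\epsilon/1000$. Note that
$w\le\eta\ell$.

\medskip\noindent
\emph{Claim.} Let $|b|\le\ell/2$, let $Y=X\cap([-\ell,b]\times[-\ell,\ell])$, and let
$J\subseteq[\epsilon,1/2]$ be an interval of length $\epsilon$. Suppose that some
$y\in Y$ satisfies $y_2-sy_1\le0.9s\ell$ for all $s\in J$. Then for some $s\in J$, the
function $x_2-sx_1$ has a minimiser $x$ on $Y$ with $x_1\ge b-2w$.
\medskip

The directions of the vectors $(-s,1)$, $s\in J$, form an arc of length at least
$\epsilon/2$. The diameter of $Y$ is at most $3\ell<\epsilon w^3/200$. If every
minimiser were more than $2w$ from the boundary of the rectangle, then each would have
the same deficit in $Y$ as in $X$. These deficits would sum to at most $\eta w^2$,
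contrary to Lemma~\ref{le:turning}. So for some $s\in J$, a minimiser $x$ is within
$2w$ of the boundary. It satisfies $x_2-sx_1\le0.9s\ell$. Hence
$-\eta\ell\le x_2\le0.9s\ell+s\ell/2\le0.7\ell$, and $x$ is not near the top or the
bottom. It is not near the left side either, since then
\[
x_2-sx_1\ge-\eta\ell+s(\ell-2w)\ge s\ell-2\eta\ell>0.9s\ell .
\]
This proves the claim. Its mirror image under $x_1\mapsto-x_1$ holds by the same
proof.

\medskip\noindent
\emph{Step 1: low nodes exist all along the wall.}
Call the intervals $I_j=[2wj,2w(j+1)]$ that are contained in $[-\ell/2,\ell/2]$
\emph{windows}. Let $z\in X$ satisfy $|z|\le\eta\ell$. Suppose that the right endpoint
$b$ of a window $I_j$ is at least $z_1$. Apply the claim with $y=z$ and
$J=[\epsilon,2\epsilon]$, noting that $z_2-sz_1\le2\eta\ell$. We obtain
$x\in X\cap S$ with $x_1\in I_j$ and $x_2\le2\eta\ell+sx_1\le2\epsilon\ell$. The
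mirror image of the claim gives the same for the other windows. Let $z^j$ be a lowest
node of $X\cap S$ with first coordinate in $I_j$, and let $m_j$ be its second
coordinate. We have shown that $z^j$ exists and that
$-\eta\ell\le m_j\le2\epsilon\ell$.

\medskip\noindent
\emph{Step 2: their height varies slowly.}
Let $I_{j-1},I_j$ be windows. Apply the claim with $b$ the right endpoint of $I_j$,
with $y=z^j$ and with $J=[5\epsilon,6\epsilon]$. This is allowed because
$y_2-sy_1\le2\epsilon\ell+s\ell/2\le0.9s\ell$. The resulting minimiser $x$ has
$x_1\in I_j$, so $x_2\ge m_j$. Comparing it with $z^{j-1}$ gives
\[
m_{j-1}\ge x_2-s(x_1-z_1^{j-1})\ge m_j-24\epsilon w .
\]
Together with the mirror argument, this shows that $|m_j-m_{j-1}|\le24\epsilon w$.
Define $f(t)=m_j$ for $t\in[2wj,2w(j+1))$. Then $|f|\le\delta\ell$, and
$|f(t)-f(t')|\le400\epsilon w$ when $|t-t'|\le30w$. This proves (i).

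\medskip\noindent
\emph{Step 3: thickness.}
Let $u$ be as in (ii), with $u_1\in[2wj,2w(j+1))$. Every $x\in X\cap D_{20w}(z^j)$
lies in $S$ and has $|x_1|\le\ell/3$. It therefore satisfies
$x_2\ge f(x_1)\ge m_j-400\epsilon w$ and $d_X(x)\le\eta w^2$. By
Lemma~\ref{le:flat}, $X$ contains all but at most $\delta w^2/2$ of the nodes
$v\in D_{10w}(z^j)$ with $m_j\le v_2\le m_j+H(\ee)$.

Now let $v$ be a neighbour of $u$ with $v_2\ge f(v_1)$. Then $|v_1-z_1^j|\le4w$ and
\[
m_j-24\epsilon w\le v_2\le u_2+H(\ee)<m_j+H(\ee),
\]
so $v\in D_{10w}(z^j)$. Hence at most $\delta w^2/2$ such neighbours have $v_2\ge m_j$
and lie outside $X$. Those with $v_2<m_j$ lie in a $4w\times24\epsilon w$ rectangle,
which for large $w$ has at most $100\epsilon w^2\le\delta w^2/2$ nodes. This proves
(ii).
\end{proof}

Decreasing $\eta$ strengthens all the hypotheses of Lemma~\ref{le:thick}, so the lemma
also holds for every smaller $\eta$.

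\subsection{The corner between two walls}\label{se:corner}

\begin{proof}[Proof of Proposition \ref{pr:corner}]
Let $\gamma_0=\gamma(1/2)$ be as in Lemma~\ref{le:flat}, and let
$\delta=\min\{1/200,\gamma_0/3\}$. Choose $\eta<\delta$ for which
Lemma~\ref{le:thick} holds with this $\delta$. Take coordinates in which
$S=[-\ell,\ell]^2$, $\ee_1=(1,0)$ and $\ee_2=(0,1)$. Let $V=[-\ell/50,-\ell/100]^2$,
and let $o'$ be a node nearest to the centre of $V$. Then
$D_{\ell/300}(o')\subseteq V$, so it suffices to show that $X\cap V=\emptyset$.
Suppose otherwise.

Let $f$ be the function given by Lemma~\ref{le:thick} for $X_2$. Let $g$ be the one
given for $X_1$, with the roles of the coordinates exchanged. Put
\[
W=\{x\in[-\ell/4,\ell/4]^2:\ x_2<f(x_1)\text{ and }x_1<g(x_2)\},\qquad Y=X\cap W .
\]
Then $V\subseteq W$, so $Y$ meets $V$. Let $\ee=(\cos\theta,\sin\theta)$ with
$\theta\in[\pi/6,\pi/3]$, and let $z$ be any node which maximises $\ip{\cdot}{\ee}$ on
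$Y$. We shall show that
\begin{equation}\label{eq:inside}
\NN(z)\subseteq W .
\end{equation}

We have $\ip{z}{\ee}\ge-\sqrt2\,\ell/50$ and $z_1,z_2\le\delta\ell$. Both coordinates
of $\ee$ are at least $1/2$, so $z_1,z_2\ge-\ell/10$. Since $w\le\ell/200$, it follows
that $D_{22w}(z)\subseteq[-\ell/4,\ell/4]^2$. Let $u\in Y\cap D_{20w}(z)$. A neighbour
$v$ of $u$ which lies in $X\setminus Y$ must then satisfy $v_2\ge f(v_1)$ or
$v_1\ge g(v_2)$. It belongs to neither $X_1$ nor $X_2$. By
Lemma~\ref{le:thick}(ii) there are at most $2\delta w^2$ such neighbours, so
\[
d_Y(u)\le d_X(u)+2\delta w^2\le\gamma_0w^2 .
\]
We can therefore apply Lemma~\ref{le:flat} to $Y$, $z$ and $-\ee$. It shows that
\begin{equation}\label{eq:strip}
\text{$Y$ misses at most $w^2/2$ of the nodes $u\in D_{10w}(z)$ with
$-w\le\ip{u-z}{\ee}\le0$.}
\end{equation}

Suppose that \eqref{eq:inside} fails. By the symmetry between the two coordinates, we
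may assume that some $v\in\NN(z)$ has $v_2\ge f(v_1)$. By Lemma~\ref{le:thick}(i),
$f(t)\le z_2+3w$ whenever $|t-z_1|\le10w$. Let $\ee'=(-\sin\theta,\cos\theta)$, and
consider the square
\[
\{z+s\ee'-s'\ee:\ 8w\le s\le9w,\ 0\le s'\le w\}.
\]
It has more than $w^2/2$ nodes, and all of them are among the nodes described in
\eqref{eq:strip}. Each of them has second coordinate at least
$z_2+8w\cos\theta-w\ge z_2+3w$, and so lies outside $W$. This contradicts
\eqref{eq:strip} and proves \eqref{eq:inside}.

By \eqref{eq:inside}, every maximiser $z$, for every $\theta\in[\pi/6,\pi/3]$, has
$d_Y(z)=d_X(z)$. So the deficits in $Y$ of all these maximisers sum to at most
$\eta w^2$. On the other hand, the vectors $-\ee$ form an arc of length $\pi/6>1/2$,
and $Y$ has diameter at most $\ell<w^3/200$. By Lemma~\ref{le:turning} the same sum
exceeds $w^2/20$. This is the required contradiction.
\end{proof}

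\subsection{Comparison of the two dynamics}\label{se:swap}

\begin{proof}[Proof of Lemma \ref{le:swap}]
Let $\FF_k$ be the set of functions $f$ of the state with $|f|\le1$ that depend on at
most $k$ nodes. Let $\bar f$ be the average of the $n^2$ translates of $f$. Let
$\nu_t(f)$ be the expectation of $f$ for the switching process at time $t$, and let
$\sigma_s$ be the state of the swapping process at time $s$. Write $\sigma^u$ for the
state $\sigma$ with the type of $u$ changed, and put
\[
\LL_\alpha f(\sigma)=\sum_{u\text{ an unhappy $\alpha$-node of }\sigma}
\big(f(\sigma^u)-f(\sigma)\big).
\]
Define $\LL_\beta$ similarly. If $f\in\FF_k$, then each of $\LL_\alpha f$ and
$\LL_\beta f$ is a sum of at most $k$ functions from $2\FF_{k+N}$. Let
$h_\alpha,h_\beta\in\FF_N$ be the indicators that the origin is an unhappy
$\alpha$-node and an unhappy $\beta$-node respectively.

By symmetry, $\nu_t(h_\alpha)=\nu_t(h_\beta)$. Call this value $p(t)$. It is at least
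$2^{-N}e^{-Nt}$, which is the probability that the origin starts as the only
$\alpha$-node in $\NN(0)$ and that no clock in $\NN(0)$ rings by time $t$. Let $t(s)$
solve $t'(s)=p(t(s))$ with $t(0)=0$, and define $s_*$ by $t(s_*)=t_*$. Then
$s_*\le s_0:=2^Ne^{NT}T$, and this bound does not depend on $n$. Writing
$\pi_s=\nu_{t(s)}$, we have
\begin{equation}\label{eq:switch}
\frac{d}{ds}\pi_s(f)=\pi_s(h_\beta)\,\pi_s(\LL_\alpha f)+\pi_s(h_\alpha)\,\pi_s(\LL_\beta f).
\end{equation}

Now let $\mathcal G$ be the generator of the swapping process, and let $f\in\FF_k$.
The effect of swapping $u$ and $v$ on a translate of $f$ is the sum of the effects of
switching $u$ and switching $v$, unless that translate depends on both nodes. For each
translate there are at most $k^2$ such pairs, and each pair swaps at rate at most
$n^{-2}$. Hence
\begin{equation}\label{eq:swapgen}
\mathcal G\bar f=\bar h_\beta\cdot\overline{\LL_\alpha f}
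+\bar h_\alpha\cdot\overline{\LL_\beta f}+O(k^2/n^2).
\end{equation}
Swaps occur at total rate at most $n^2$, and each changes $\bar f$ by at most
$4k/n^2$. So the martingale
$\bar f(\sigma_s)-\bar f(\sigma_0)-\int_0^s\mathcal G\bar f(\sigma_x)\,dx$ has
variance at most $16k^2s/n^2$.

Let $\delta_k^n(s)=\sup_{f\in\FF_k}\EE\,|\bar f(\sigma_s)-\pi_s(f)|$, which is at most
$2$. Comparing \eqref{eq:switch} with \eqref{eq:swapgen}, we get for
$s_1\le s\le s_0$
\begin{equation}\label{eq:gronwall}
\delta_k^n(s)\le\delta_k^n(s_1)+8k\int_{s_1}^s\delta_{k+N}^n(x)\,dx+O(1/n),
\end{equation}
where the implied constant depends only on $k$ and $w$. Put
$\Delta_k(s)=\limsup_n\sup_{x\le s}\delta_k^n(x)$. In the initial state $\bar f$ has
variance at most $k^2/n^2$, so $\Delta_k(0)=0$ for all $k$.

Suppose that $\Delta_k(s_1)=0$ for all $k$. By \eqref{eq:gronwall} and the reverse
Fatou lemma, $\Delta_k(s)\le8k\int_{s_1}^s\Delta_{k+N}(x)\,dx$ for all $k$. Iterating
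this $j$ times gives
\[
\Delta_k(s)\le2\cdot8^j\,k(k+N)\cdots(k+(j-1)N)\,\frac{(s-s_1)^j}{j!}.
\]
The right-hand side tends to $0$ as $j\to\infty$, provided that $s-s_1\le1/(16N)$.
After finitely many steps of this length we obtain $\Delta_k(s_0)=0$ for all $k$. By
translation invariance $\EE[f(\sigma_s)]=\EE[\bar f(\sigma_s)]$. Hence
$\EE[f(\sigma_{s_*})]-\nu_{t_*}(f)\to0$ as $n\to\infty$, uniformly in $f\in\FF_k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M.~Aizenman and J.~L.~Lebowitz.
Metastability effects in bootstrap percolation.
\emph{J. Phys. A} 21 (1988), 3801--3813.

\bibitem{BM} F.~Bagnoli and L.~Mencarelli.
Coarsening and bifurcations in wide-range two-dimensional totalistic cellular automata.
arXiv:2604.10082, 2026.

\bibitem{BEL14} G.~Barmpalias, R.~Elwes and A.~Lewis-Pye.
Digital morphogenesis via Schelling segregation.
In \emph{Proceedings of FOCS}, 2014. arXiv:1302.4014.

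\bibitem{BEL15} G.~Barmpalias, R.~Elwes and A.~Lewis-Pye.
Minority population in the one-dimensional Schelling model of segregation.
arXiv:1508.02497, 2015.

\bibitem{BEL16} G.~Barmpalias, R.~Elwes and A.~Lewis-Pye.
Unperturbed Schelling segregation in two or three dimensions.
\emph{J. Stat. Phys.} 164 (2016). arXiv:1504.03809.

\bibitem{BIKK} C.~Brandt, N.~Immorlica, G.~Kamath and R.~Kleinberg.
An analysis of one-dimensional Schelling segregation.
In \emph{Proceedings of STOC}, 2012. arXiv:1203.6346.

\bibitem{H60} T.~E.~Harris.
A lower bound for the critical probability in a certain percolation process.
\emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem{H77} T.~E.~Harris.
A correlation inequality for Markov processes in partially ordered state spaces.
\emph{Ann. Probab.} 5 (1977), 451--454.

\bibitem{HS} N.~Holden and S.~Sheffield.
Scaling limits of the Schelling model.
\emph{Probab. Theory Related Fields} 176 (2020), 219--292. arXiv:1802.03346.

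\bibitem{IKLZ} N.~Immorlica, R.~Kleinberg, B.~Lucier and M.~Zadimoghaddam.
Exponential segregation in a two-dimensional Schelling model with tolerant individuals.
In \emph{Proceedings of SODA}, 2017. arXiv:1511.02537.

\bibitem{J} V.~Jarn\'ik.
\"Uber die Gitterpunkte auf konvexen Kurven.
\emph{Math. Z.} 24 (1926), 500--518.

\bibitem{OF18} H.~Omidvar and M.~Franceschetti.
Self-organized segregation on the grid.
\emph{J. Stat. Phys.} 170 (2018). arXiv:1705.08586.

\bibitem{OF18b} H.~Omidvar and M.~Franceschetti.
Improved intolerance intervals and size bounds for a Schelling-type spin system.
arXiv:1811.10677, 2018.

\bibitem{S69} T.~C.~Schelling.
Models of segregation.
\emph{Amer. Econ. Rev.} 59 (1969), 488--493.

\bibitem{S71} T.~C.~Schelling.
Dynamic models of segregation.
\emph{J. Math. Sociol.} 1 (1971), 143--186.

\end{thebibliography}
\end{document}
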